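\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\img}{\operatorname{IMG}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\growth}{\operatorname{growth}}
\newcommand{\Fol}{\operatorname{\textup{F\o l}}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\NC}{\mathcal{N}}
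\newcommand{\WC}{\mathcal{W}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\mean}{\mathsf{m}}
\newcommand{\lcs}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Nearly exponential growth of iterated monodromy groups]{Nearly exponential growth of iterated monodromy groups on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a postcritically-finite rational map whose Julia set is the whole sphere. If $f$ is a Latt\`es map, then its iterated monodromy group has quadratic growth. We show that in every other case the growth is at least $\exp(cn/\sqrt{\log n})$. Moreover, the F\o lner function is at least doubly exponential, and the return probability of the random walk is at most $\exp(-cn/\log n)$. The proof uses the conformal invariance of the Dirichlet integral to renormalize the bottom of the spectrum of the group. On the way we show that all these groups are just-infinite branch groups.
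\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The \emph{iterated monodromy group} $\img(f)$ of a postcritically-finite rational map $f$ records the monodromy of all iterates of $f$ at once. It is a finitely generated self-similar group, and the dynamics on the Julia set can be recovered from it \cite{Nekra}. A basic problem is to read off the \emph{growth} of this group from the dynamics. For polynomials the answer varies. The group $\img(z^2+i)$ has intermediate growth \cite{BuxPerez}. The group $\img(z^2-1)$ has exponential growth \cite{GZ}, and so does the group of any postcritically-finite polynomial with two bounded Fatou components whose closures meet \cite{NekraIMG}.

Farthest from the polynomials are the maps whose Julia set is the whole Riemann sphere $\CDach$. The \emph{Latt\`es maps} are of this kind, and their groups are virtually $\Z^2$. Hlushchanka and Meyer \cite{HM} found the first other map in this class for which the growth could be determined; it is exponential. They build a free subsemigroup from an invariant edge along which the local degrees follow a rigid pattern. This yields infinite families of examples, but gives no information about a map without such an edge. Our main result applies to the entire class.

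\begin{theorem}
\label{thm:growth}
Let $f$ be a postcritically-finite rational map with Julia set $\CDach$ that is not a Latt\`es map, and let $S$ be a finite symmetric generating set of $G=\img(f)$. Then there is $c>0$ such that
\[
\growth_{G,S}(n)\geq \exp\Big(\frac{cn}{\sqrt{\log n}}\Big)\quad\text{for all } n\geq 2.
\]
\end{theorem}

So on the sphere the growth is either quadratic or faster than $\exp(n^\alpha)$ for every $\alpha<1$. The theorem stops short of exponential growth, and we do not know whether the logarithm can always be removed. A bound of this shape does not by itself exclude intermediate growth: Erschler \cite{Erschler} showed that some groups of intermediate growth grow at least like $\exp(n/\log^{2+\epsilon}n)$.

We derive Theorem~\ref{thm:growth} from an isoperimetric inequality. This inequality is much stronger than what follows from exponential growth, and it is new for the examples of \cite{HM} as well. The definitions are recalled in Section~\ref{subsec:growth}.

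\begin{theorem}
\label{thm:folner}
In the setting of Theorem~\ref{thm:growth} there is $c>0$ such that the F\o lner function of $G$ and the return probability of the lazy random walk on $G$ satisfy
\[
\Fol_{G,S}(r)\geq \exp(\exp(cr))
\quad\text{and}\quad
p_{G,S}(n)\leq \exp\Big(-\frac{cn}{\log n}\Big)
\]
for all large $r$ and $n$.
\end{theorem}

Iterated monodromy groups of postcritically-finite polynomials are amenable \cite{BV,BKN}. Matte Bon, Nekrashevych, and Zheng \cite{MNZ1} extended this to all postcritically-finite rational maps whose Julia set is \emph{not} the sphere. Theorem~\ref{thm:folner} concerns exactly the case that their result leaves out. It does not decide amenability, but it shows that F\o lner sets can only be of doubly exponential size or more.

The algebraic input for both theorems is the following.

\begin{theorem}
\label{thm:branch}
In the setting of Theorem~\ref{thm:growth}, the group $G$ is a just-infinite branch group, and every subgroup of finite index in $G$ has finite abelianization.
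\end{theorem}

Properties of this type have been verified for individual maps by computing with wreath recursions, for instance for the main example of \cite{HM} and for $z^2+i$ \cite{Radi}. Our proof is geometric and involves no wreath recursion. Combined with \cite{MNZ2}, Theorem~\ref{thm:branch} also shows that these groups have Property FW, see Remark~\ref{rem:FW}.

The idea behind Theorems~\ref{thm:growth} and~\ref{thm:folner} is simple. A Brownian path on $\CDach$ lifts under a map of degree $d$ to $d$ Brownian paths, and by conformal invariance no time is lost in total. If the lifts were independent, then the return probability would satisfy $p(t)\approx p(t/d)^d$, and so would decay exponentially. They are not independent; for a Latt\`es map they even move in parallel. We show that for all other maps Theorem~\ref{thm:branch} makes them independent to first order at the bottom of the spectrum. The second order error produces the logarithms.

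Several ingredients have predecessors. Renormalization of spectra of self-similar groups goes back to Bartholdi and Grigorchuk \cite{BG}. Renormalization of random walks was used in \cite{BV,Kai} to bound entropy from above, and \cite{MNZ1} related it to conformal geometry. Our quadratic form is a variational relative of the Lyons--Sullivan discretization \cite{LS}. The decoupling of the lifts is a quantitative counterpart of Shalom's splitting of the reduced cohomology of a product \cite{Shalom}. Proposition~\ref{prop:rigid} is close in spirit to Levin's theorem on symmetries of Julia sets \cite{Levin}, and the commutator argument in Proposition~\ref{prop:nilpotent} is adapted from the theory of subdirect products \cite{BrM}.

Section~\ref{sec:background} collects background material. In Section~\ref{sec:patterns} we show that a backward orbit is determined by the local degrees that it sees under monodromy. From this we deduce Theorem~\ref{thm:branch} in Section~\ref{sec:branch}. In Section~\ref{sec:form} we transfer the Dirichlet integral to the group, and in Section~\ref{sec:renorm} we prove the renormalization inequality. Theorems~\ref{thm:growth} and~\ref{thm:folner} are proved in Section~\ref{sec:growth}.

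\subsection{Notation}
The unit disk is denoted by $\D$ and the cardinality of a set $Y$ by $\#Y$. Groups act on trees from the right, and $v^g$ is the image of $v$ under $g$. The lower central series of a group $H$ is given by $\lcs_1(H)=H$ and $\lcs_{k+1}(H)=[\lcs_k(H),H]$. The letters $c,C$ stand for positive constants that may change from line to line. All Hilbert spaces are real.

\section{Background}
\label{sec:background}

\subsection{The orbifold}
We refer to \cite{BM,Milnor} for the facts in this subsection. Throughout the paper, $f$ is a map as in Theorem~\ref{thm:growth}, $d\geq2$ is its degree, and $P=\post(f)$ is its postcritical set. Since the Julia set is $\CDach$, no critical point is periodic.

The \emph{ramification function} $\alpha(p)$ is the least common multiple of the local degrees $\deg(f^n,q)$ over all $n\geq 0$ and $q\in f^{-n}(p)$. It is finite, it equals $1$ outside $P$, and
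\begin{equation}
\label{eq:divides}
\alpha(q)\deg(f,q) \text{ divides } \alpha(f(q)).
\end{equation}
Since $f$ is not a Latt\`es map, the orbifold $(\CDach,\alpha)$ is hyperbolic, that is,
\begin{equation}
\label{eq:hyp}
\sum_{p\in P}\frac1{\alpha(p)}<\#P-2 .
\end{equation}
Let $\Theta\colon\D\to\CDach$ be its universal covering map and $\Gamma$ the deck group. Then $\Gamma$ is a cocompact Fuchsian group. The stabilizer $\Gamma_z$ of $z\in\D$ is cyclic of order $\deg(\Theta,z)=\alpha(\Theta(z))$. For each $p\in P$ we fix a point $z_p\in\Theta^{-1}(p)$.

\subsection{Growth of groups}
\label{subsec:growth}
Let $G$ be a group with a finite symmetric generating set $S$. The \emph{growth function} $\growth_{G,S}(n)$ counts the elements of word length at most $n$. The \emph{F\o lner function} is
\[
\Fol_{G,S}(r)=\inf\{\#Y: Y\subset G \text{ finite and non-empty},\ \#(SY\setminus Y)\leq \#Y/r\}.
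\]
It is finite for all $r$ if and only if $G$ is amenable. The \emph{lazy random walk} stays in place with probability $1/2$ and otherwise multiplies by a uniformly chosen element of $S$. We denote by $p_{G,S}(n)$ the probability that it is at its starting point at time $n$.

\subsection{Iterated monodromy action and group}
A \emph{branch of level $n$} is a holomorphic map $y\colon\D\to\CDach$ with $f^n\circ y=\Theta$. Since $\deg(f^n,q)$ divides $\alpha(f^n(q))$, every local solution of this equation extends to $\D$. So there are $d^n$ branches of level $n$. They form a rooted tree $T$, in which $y$ is a child of $f\circ y$, and $\Gamma$ acts on $T$ by precomposition. Evaluation at a point $z_0$ with $\Theta(z_0)\notin P$ identifies $T$ with the preimage tree of $\Theta(z_0)$. The image of $\Gamma$ in $\Aut(T)$ is the iterated monodromy group $G=\img(f)$, see \cite[Chapters~5 and~6]{Nekra}. It acts transitively on each level, and in particular it is infinite.

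Denote the branches of level $1$ by $y_x$, where $x$ runs through an alphabet $X$ of $d$ letters. By \eqref{eq:divides} we can choose holomorphic maps $\iota_x\colon\D\to\D$ with $y_x=\Theta\circ\iota_x$. For a word $v=x_1\dots x_n$ put
\[
\iota_v=\iota_{x_n}\circ\dots\circ\iota_{x_1}\quad\text{and}\quad y_v=\Theta\circ\iota_v .
\]
This identifies level $n$ of $T$ with $X^n$, and we have $y_{uv}=y_v\circ\iota_u$ and $y_v\circ\gamma=y_{v^\gamma}$. For $\gamma\in\Gamma$ the \emph{section} $\gamma|_v\in\Gamma$ is defined by
\begin{equation}
\label{eq:section}
\iota_v\circ\gamma=\gamma|_v\circ\iota_{v^\gamma}.
\end{equation}
It satisfies $(vw)^\gamma=v^\gamma w^{\gamma|_v}$. So sections descend to $G$, where they describe the action on subtrees. They define a homomorphism on the stabilizer $\Gamma_v$ of $v$.

\begin{lemma}
\label{lem:sections}
If $\Lambda<\Gamma_v$ has finite index, then $\Lambda|_v=\{\gamma|_v:\gamma\in\Lambda\}$ has finite index in $\Gamma$.
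\end{lemma}

\begin{proof}
By \eqref{eq:section}, $\iota_v$ induces a non-constant holomorphic map from the compact Riemann surface $\D/\Lambda$ to $\D/(\Lambda|_v)$. So the latter is compact.
\end{proof}

For $N<G$ we denote by $N^{X^n}$ the group of all automorphisms of $T$ that fix level $n$ and whose sections at level $n$ lie in $N$. The group $G$ is a \emph{branch group} if for every $n$ the elements supported on a single subtree rooted at level $n$ generate a subgroup of finite index. This is the case if for every $n$ there is $N<G$ of finite index with $N^{X^n}<G$. An infinite group is \emph{just-infinite} if all its proper quotients are finite.

\subsection{Spectral distribution}
Let $H$ be a countable group. We write $\pi$ for its left regular representation on $\ell^2(H)$, and $\delta_h$ for the standard basis vectors. A \emph{module} is a closed subspace of some $\ell^2(H)^k$ that is invariant under right translations, and a linear map between modules is \emph{equivariant} if it commutes with these. The \emph{trace} of an equivariant operator $R$ on $\ell^2(H)$ is $\tau(R)=\langle R\delta_1,\delta_1\rangle$. For positive $R$ we set
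\[
\NC_R(\lambda)=\tau(\one_{[0,\lambda]}(R)),\quad\text{so that}\quad \tau(e^{-tR})=\int_0^\infty te^{-t\lambda}\NC_R(\lambda)\,d\lambda .
\]
Thus $\NC_R(\lambda)$ is the von Neumann dimension of the range of $\one_{[0,\lambda]}(R)$. We use the following standard facts \cite[Chapters~1 and~2]{Lueck}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If there is a bounded injective equivariant map from one module to another, then the dimension of the first is at most that of the second.
\item\label{D2} Restriction to a subgroup of index $i$ multiplies dimensions by $i$.
\item\label{D3} For a positive equivariant operator $R$ on a module, the range of $\one_{[0,\lambda]}(R)$ has the largest dimension among all submodules on which $\langle R\psi,\psi\rangle\leq\lambda\|\psi\|^2$.
\end{enumerate}

\section{Ramification patterns}
\label{sec:patterns}

For $z\in\D$ and $v\in X^n$ we define
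\[
D_z(v)=\deg(f^n,y_v(z)).
\]
In the language of \cite{HM} this is the degree of a flower. We call $v$ \emph{regular at $z$} if $y_v(z)\notin P$, and \emph{singular at $z$} otherwise. Let $\alpha_0=\max\alpha$ and $\sigma=\alpha_0\#P$.

\begin{lemma}
\label{lem:degrees}
Let $z\in\D$ and $v\in X^n$.
\begin{enumerate}[label=(\arabic*),font=\normalfont]
\item\label{deg1} The $\Gamma_z$-orbit of $v$ has length $D_z(v)\leq\alpha_0$.
\item\label{deg2} If $v$ is regular at $z$, then so is every descendant $w$ of $v$, and $D_z(w)=D_z(v)$.
\item\label{deg3} At most $\sigma$ vertices of level $n$ are singular at $z$.
\item\label{deg4} For $\gamma\in\Gamma$ we have $D_{\gamma z}(v)=D_z(v^\gamma)$, and $v$ is regular at $\gamma z$ if and only if $v^\gamma$ is regular at $z$.
\item\label{deg5} $\displaystyle\sum_{p\in P}\frac1{d^n}\sum_{w\in X^n}\frac1{D_{z_p}(w)}=\#P-2+\frac2{d^n}$.
\end{enumerate}
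\end{lemma}

\begin{proof}
Let $q\in f^{-n}(\Theta(z))$, $D=\deg(f^n,q)$, and $a=\alpha(\Theta(z))$. In suitable local coordinates $\Theta$ is the $a$-th power and $f^n$ is the $D$-th power. So the branches with value $q$ at $z$ are the maps $\zeta\mapsto\omega\zeta^{a/D}$ with $\omega^D=1$. There are $D$ of them, and $\Gamma_z$ permutes them transitively. This gives \ref{deg1} and \ref{deg3}. It also shows that the inner sum in \ref{deg5} equals $\#f^{-n}(p)$, so \ref{deg5} is the Riemann--Hurwitz formula for $f^n$. A preimage of a point outside $P$ is neither critical nor in $P$, which gives \ref{deg2}. Finally, \ref{deg4} follows from $y_v\circ\gamma=y_{v^\gamma}$.
\end{proof}

A point $\xi$ of the boundary $\partial T$, that is, an infinite word, is \emph{regular at $z$} if one of its prefixes $v$ is. In this case we put $D_z(\xi)=D_z(v)$. At most $\sigma$ boundary points are singular at $z$, and $D_z$ is locally constant on the complement of these points.

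Let $\overline G$ be the closure of $G$ in $\Aut(T)$. It is a compact group that acts transitively on $\partial T$. With $\Pr$ denoting its Haar probability measure, we define
\[
\rho(\xi,\eta)=\sum_{p\in P}\Pr\{g\in\overline G: D_{z_p}(\xi^g)\neq D_{z_p}(\eta^g)\}
\]
for $\xi,\eta\in\partial T$. Here we ignore the null set of those $g$ for which $\xi^g$ or $\eta^g$ is singular. Clearly $\rho$ is a $\overline G$-invariant pseudometric. The same formula defines $\rho(v,w)$ for $v,w\in X^m$. If $v$ and $w$ are prefixes of $\xi$ and $\eta$, then by Lemma~\ref{lem:degrees}
\begin{equation}
\label{eq:rho}
|\rho(\xi,\eta)-\rho(v,w)|\leq 2\sigma\#P\,d^{-m}.
\end{equation}
In particular, $\rho$ is continuous.

The set of $g\in\overline G$ for which $\xi^g$ and $\eta^g$ are regular at $z_p$ and have different degrees there is open. So it is a null set if and only if it misses $G$. By Lemma~\ref{lem:degrees}\ref{deg4} we obtain
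\begin{equation}
\label{eq:zero}
\rho(\xi,\eta)=0\iff D_z(\xi)=D_z(\eta)\text{ whenever $\xi,\eta$ are regular at $z\in\D$.}
\end{equation}

\begin{prop}
\label{prop:rigid}
If $\xi\neq\eta$, then $\rho(\xi,\eta)>0$.
\end{prop}

\begin{proof}
Call $\xi$ and $\eta$ equivalent if $\rho(\xi,\eta)=0$.

\smallskip
\emph{Step 1. There are $z\in\D$ and $\zeta\in\partial T$ such that $D_z$ takes at least two values on the regular points of each neighborhood of $\zeta$.}

For $p\in P$ let $\DC(p)$ be the set of all degrees $\deg(f^n,q)$ with $f^n(q)=p$ and $q\notin P$. Every point has an iterated preimage outside $P$, so $\alpha(p)$ is the least common multiple of $\DC(p)$. Suppose that each $\DC(p)$ consists of a single number, which then is $\alpha(p)$. Letting $n\to\infty$ in Lemma~\ref{lem:degrees}\ref{deg5} and using \ref{deg3}, we get $\sum_p1/\alpha(p)=\#P-2$. This contradicts \eqref{eq:hyp}.

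So $\#\DC(p)\geq2$ for some $p$. Since $\deg(f,p)\DC(p)\subset\DC(f(p))$, the same holds along the forward orbit of $p$, and hence at all points of some periodic cycle. This cycle contains no critical point. Choose $z$ with $\Theta(z)$ in the cycle, and $\zeta\in\partial T$ such that $y_v(z)$ lies in the cycle for every prefix $v$ of $\zeta$. Then $D_z(v)=1$, and every number in $\DC(y_v(z))$ is the value of $D_z$ at a regular descendant of $v$. This completes Step 1.

\smallskip
\emph{Step 2. The equivalence classes are finite and all have the same size.}

Let $\eta$ be equivalent to $\zeta$, and suppose that $\eta$ is regular at $z$. Then for all $g$ in a neighborhood $U$ of the identity in $\overline G$, the point $\eta^g$ is regular at $z$ and $D_z(\eta^g)=D_z(\eta)$. The points $\zeta^g$ and $\eta^g$ are equivalent. So \eqref{eq:zero} shows that $D_z$ is constant on the regular points of $\{\zeta^g:g\in U\}$. This set is a neighborhood of $\zeta$, because orbit maps of transitive actions of compact groups are open. This contradicts Step 1. Hence the class of $\zeta$ consists of points that are singular at $z$, and is finite. The group $\overline G$ permutes the classes transitively.

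\smallskip
\emph{Step 3. The classes are single points.}

Let $v$ be a finite word. Since $y_{vw}=y_w\circ\iota_v$, the point $v\xi$ is regular at $z\in\D$ if and only if $\xi$ is regular at $\iota_v(z)$, and then
\[
D_z(v\xi)=D_z(v)\,D_{\iota_v(z)}(\xi).
\]
By \eqref{eq:zero}, the injective map $\xi\mapsto v\xi$ sends each class into a class. By Step 2 it sends each class \emph{onto} a class. So every point equivalent to $v\xi$ starts with $v$. Thus equivalent points have the same prefixes.
\end{proof}

We call two vertices of level $m\geq n$ \emph{$n$-separated} if their prefixes of length $n$ differ. Proposition~\ref{prop:rigid}, compactness, and \eqref{eq:rho} give the following.

\begin{cor}
\label{cor:separated}
For every $n\geq1$ there is $c_n>0$ such that, for all large $m$, any two $n$-separated vertices $v,w\in X^m$ satisfy $\rho(v,w)\geq c_n$.
\end{cor}

\begin{remark}
For the map $f_1$ of \cite{HM}, the fixed point $1$ has $\DC(1)=\{3,8\}$. The free semigroup found there comes from playing these two degrees against each other along an invariant edge. Step 1 says that a mismatch of degrees is always present, even if there is no such edge.
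\end{remark}

\section{The branch structure of $\img(f)$}
\label{sec:branch}

In this section we prove Theorem~\ref{thm:branch}. For a vertex $v$, let $E_v<\Gamma$ be the subgroup generated by the finite groups $\Gamma_z\cap\Gamma_v$, where $z$ runs through all points at which $v$ is regular. Lemma~\ref{lem:degrees} shows that
\begin{equation}
\label{eq:Ev}
E_v \text{ fixes $v$ and all its descendants,}\quad\text{and}\quad \gamma^{-1}E_v\gamma=E_{v^\gamma}
\end{equation}
for all $\gamma\in\Gamma$. We first show that two of these groups together are almost all of $\Gamma$.

\begin{lemma}
\label{lem:GB}
Let $M<\Gamma$ be generated by elements of finite order and normalized by a normal subgroup $\Gamma'<\Gamma$ of finite index. Put $e(z)=[\Gamma_z:\Gamma_z\cap M]$. If
\[
\sum_{p\in P}\ \avg_{\gamma\in\Gamma/\Gamma'}\frac1{e(\gamma z_p)}>\#P-2,
\]
then $M$ has finite index in $\Gamma$.
\end{lemma}

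\begin{proof}
The group $\Lambda=M\Gamma'$ is a cocompact Fuchsian group in which $M$ is normal. In particular, $e$ is $\Lambda$-invariant. Let $r=[\Gamma:\Lambda]$, let $g$ be the genus of $\D/\Lambda$, and let $z_1,\dots,z_k$ represent the $\Lambda$-orbits in $\Theta^{-1}(P)$. Put
\[
r_j=[\Gamma_{z_j}:\Gamma_{z_j}\cap\Lambda]\quad\text{and}\quad m_j=[\Gamma_{z_j}\cap\Lambda:\Gamma_{z_j}\cap M]=e(z_j)/r_j .
\]
The subgroup $M$ is the normal closure in $\Lambda$ of the groups $\Gamma_{z_j}\cap M$. So $\Lambda/M$ is the fundamental group of the orbifold of genus $g$ with cone orders $m_1,\dots,m_k$. This group is finite if the Euler characteristic $\chi=2-2g-\sum_j(1-1/m_j)$ is positive.

The map $\D/\Lambda\to\CDach$ has degree $r$ and local degrees $r_j$. By the Riemann--Hurwitz formula, $2-2g=r(2-\#P)+k$. Hence
\[
\frac\chi r=2-\#P+\frac1r\sum_j\frac{r_j}{e(z_j)} .
\]
If $\Theta(z_j)=p$, then exactly $r_j$ cosets $\Lambda\gamma$ satisfy $\gamma z_p\in\Lambda z_j$. So the last term is the left-hand side of the assumed inequality, and $\chi>0$.
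\end{proof}

\begin{prop}
\label{prop:pairs}
For every $n\geq1$ there is $m\geq n$ such that $\langle E_v,E_w\rangle$ has finite index in $\Gamma$ for all $n$-separated $v,w\in X^m$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:GB} to $M=\langle E_v,E_w\rangle$, with $\Gamma'$ the stabilizer of level $m$. If $v$ and $w$ are regular at $z$, then $e(z)$ divides both $D_z(v)$ and $D_z(w)$. Hence
\[
\frac1{e(z)}\geq\frac12\Big(\frac1{D_z(v)}+\frac1{D_z(w)}\Big)+\frac1{2\alpha_0^2}\,\one_{\{D_z(v)\neq D_z(w)\}} .
\]
At any other point this inequality fails by at most $2$. Put $z=\gamma z_p$, average over $\gamma$, and sum over $p$. The vertices $v^\gamma$ and $w^\gamma$ are each uniformly distributed in $X^m$. So Lemma~\ref{lem:degrees} gives
\[
\sum_{p\in P}\avg_\gamma\frac1{e(\gamma z_p)}\geq\#P-2+\frac{\rho(v,w)}{2\alpha_0^2}-\frac{4\sigma\#P}{d^m}.
\]
By Corollary~\ref{cor:separated} this exceeds $\#P-2$ if $m$ is large.
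\end{proof}

Elements of $E_v$ need not fix $w$. The next lemma removes this difficulty.

\begin{lemma}
\label{lem:schur}
Suppose that $M=\langle E_v,E_w\rangle$ has finite index in $\Gamma$. Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$ that fixes $v$ and $w$. Then $K=(E_v\cap\Gamma')(E_w\cap\Gamma')$ is a subgroup of finite index in $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ev}, both factors of $K$ are normal in $\Gamma'$, and $[E_v,\Gamma']<E_v\cap\Gamma'<K$. So $E_v$ normalizes $K$ and acts trivially on $\Gamma'/K$ by conjugation. The same is true for $E_w$, and hence for $M$. Therefore $(M\cap\Gamma')/K$ is a central subgroup of finite index in $M/K$. By Schur's theorem, the commutator subgroup of $M/K$ is finite. The abelianization of $M$ is finite too, because $M$ is finitely generated and is generated by elements of finite order. So $M/K$ is finite.
\end{proof}

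We now pass from pairs of vertices to whole levels.

\begin{prop}
\label{prop:nilpotent}
Let $H$ be a subgroup of finite index in $G$, and let $n\geq1$. Then there are a normal subgroup $G_0$ of finite index in $G$ and a number $l$ such that $\lcs_l(G_0)^{X^n}<[H,H]$.
\end{prop}

\begin{proof}
Choose $m$ as in Proposition~\ref{prop:pairs}. Let $\Gamma'$ be a normal subgroup of finite index in $\Gamma$ that fixes level $m$ and maps into $H$. For $v\in X^m$ put $K_v=E_v\cap\Gamma'$, which is normal in $\Gamma'$. By Lemma~\ref{lem:schur}, the intersection $\Gamma''$ of the groups $K_vK_w$ over all $n$-separated pairs has finite index in $\Gamma$.

Fix $u\in X^n$. Let $I\subset X^m$ be the set of descendants of $u$, and let $J=X^m\setminus I$. Put $K_I=\bigcap_{v\in I}K_v$ and $K_J=\bigcap_{w\in J}K_w$. Then $K_I$ acts trivially on the subtree at $u$, and $K_J$ acts trivially outside this subtree. List the elements of $I\times J$ as $(v_1,w_1),\dots,(v_r,w_r)$. Then
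\[
\lcs_r(\Gamma'')<[K_{v_1}K_{w_1},\dots,K_{v_r}K_{w_r}]=\prod[K_{u_1},\dots,K_{u_r}],
\]
where the product runs over all choices $u_k\in\{v_k,w_k\}$. For each choice, the set $\{u_1,\dots,u_r\}$ contains $I$ or $J$. Indeed, if it misses some $v\in I$, then $w$ was chosen from every pair $(v,w)$. A commutator of normal subgroups lies in their intersection. So $\lcs_r(\Gamma'')<K_IK_J$, and therefore
\[
\lcs_{r+1}(\Gamma'')<K_I\cdot\big(K_J\cap[\Gamma',\Gamma']\big).
\]
Let $G_u$ be the image of $\Gamma''|_u$ in $G$. It has finite index by Lemma~\ref{lem:sections}. The last inclusion shows that each element of $\lcs_{r+1}(G_u)$ is the section at $u$ of an element of $[H,H]$ that acts trivially outside the subtree at $u$. The number $r$ does not depend on $u$. So we may take $l=r+1$, and for $G_0$ the normal core of $\bigcap_uG_u$.
\end{proof}

\begin{prop}
\label{prop:FAb}
Every subgroup $H$ of finite index in $G$ has finite abelianization.
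\end{prop}

\begin{proof}
We may assume that $H$ is normal. Let $\Lambda$ be its preimage in $\Gamma$. The space $V=(H/[H,H])\otimes\Q$ is a finite-dimensional representation of $\Gamma$ that factors through the finite group $G/H$. We have to show that $V=0$.

We claim that there is $m$ such that no group $E_v$ with $v\in X^m$ fixes a non-zero vector of $V$. Choose $n$ with $d^n>[G:H]$. The $H$-orbits in $X^n$ have equal size and there are at most $[G:H]$ of them, so $H$ fixes no vertex of level $n$. Let $m$ be as in Proposition~\ref{prop:pairs}, and let $v\in X^m$. There is $\gamma\in\Lambda$ such that $v$ and $w=v^\gamma$ are $n$-separated. By \eqref{eq:Ev}, the group $E_v\Lambda$ contains $\langle E_v,E_w\rangle$. The latter has finite index and is generated by elements of finite order. So there is no non-zero homomorphism $E_v\Lambda\to\Q$.

If $E_v$ fixed a non-zero vector of $V$, then it would fix one in the dual space. This would be a non-zero homomorphism $\Lambda\to\Q$ that is invariant under conjugation by $E_v\Lambda$. Its composition with the transfer would be a non-zero homomorphism $E_v\Lambda\to\Q$. The claim follows.

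Apply Proposition~\ref{prop:nilpotent} at level $m$ to obtain $G_0$ and $l$. The groups $B_k=\lcs_k(G_0)^{X^m}$ are normalized by $G$. Let $V_k\subset V$ be the span of the image of $H\cap B_k$. Then $V_1=V$, since $G\cap B_1$ has finite index in $G$, and $V_l=0$. The representation $V_k/V_{k+1}$ is a subquotient of
\[
W_k=(B_k/B_{k+1})\otimes\Q=\bigoplus_{v\in X^m}\big(\lcs_k(G_0)/\lcs_{k+1}(G_0)\big)\otimes\Q .
\]
The group $G\cap B_1$ acts trivially on $W_k$, so all these representations factor through a finite group. By Maschke's theorem, $V_k/V_{k+1}$ is both a quotient of $W_k$ and a subrepresentation of $V$.

By \eqref{eq:Ev}, the group $E_v$ acts trivially on the summand of $W_k$ with index $v$. So $V_k/V_{k+1}$ is spanned by vectors each of which is fixed by some $E_v$. By the claim, $V_k=V_{k+1}$ for all $k$. Hence $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
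Let $n\geq1$, and let $G_0$ and $l$ be given by Proposition~\ref{prop:nilpotent} for $H=G$. Put $N=\lcs_l(G_0)$. The finitely generated nilpotent group $G_0/N$ has finite abelianization by Proposition~\ref{prop:FAb}, and so is finite. Thus
\begin{equation}
\label{eq:branch}
N^{X^n}<G\quad\text{for a subgroup $N$ of finite index in $G$,}
\end{equation}
and $G$ is a branch group. Every non-trivial normal subgroup of a branch group contains the commutator subgroup of a subgroup of finite index \cite[Theorem~4 and its proof]{Gri}. So $G$ is just-infinite by Proposition~\ref{prop:FAb}.
\end{proof}

\begin{remark}
\label{rem:FW}
A finitely generated group has \emph{Property FW} if all its infinite Schreier graphs are one-ended. By \cite[Theorem~A]{MNZ2}, a finitely generated contracting branch group has this property if and only if it is just-infinite and its graphs of germs are one-ended. By \cite[Corollary~5.22]{MNZ2}, the last condition holds for $\img(f)$ when the Julia set is the sphere. So all groups in Theorem~\ref{thm:branch} have Property FW.
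\end{remark}

\section{A Dirichlet form on $\img(f)$}
\label{sec:form}

Let $H<G$ be a subgroup of finite index $i$, and let $\Lambda_H$ be its preimage in $\Gamma$. We view $\pi$ as a representation of $\Lambda_H$ on $\ell^2(H)$. Let $\WC_H$ be the space of maps $F\colon\D\to\ell^2(H)$ that are locally in the Sobolev class $W^{1,2}$ and satisfy
\[
F(\gamma z)=\pi(\gamma)F(z)\quad\text{for }\gamma\in\Lambda_H .
\]
Let $\Omega$ be a relatively compact fundamental domain of $\Lambda_H$, and put
\[
\EC(F,F')=\int_\Omega\langle\nabla F,\nabla F'\rangle,\qquad \EC(F)=\EC(F,F).
\]
The gradient $\nabla$, the Laplacian $\Delta$, and the area element are the Euclidean ones. By conformal invariance, $\EC$ does not depend on $\Omega$.

Fix a probability measure $\beta$ with smooth density and compact support in a disk whose $\Gamma$-translates are pairwise disjoint. Write $\Gamma=\bigsqcup_{k=1}^i\Lambda_H\gamma_k$, where $\gamma_1=1$, and define
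\[
\beta_H=\frac1i\sum_{k=1}^i(\gamma_k)_*\beta,\qquad \mean(F)=\int F\,d\beta_H .
\]
For each compact set $Z\subset\D$, the Poincar\'e inequality on a larger disk gives
\begin{equation}
\label{eq:poincare}
\int_Z\|F-\mean(F)\|^2\leq C_Z\,\EC(F).
\end{equation}
So $\WC_H$ is a Hilbert space with squared norm $\EC(F)+\|\mean(F)\|^2$.

The support of $\beta_H$ lies in an open set with disjoint $\Lambda_H$-translates. Hence there is a smooth function $\chi\geq0$ with compact support such that $\sum_{\gamma\in\Lambda_H}\chi\circ\gamma=1$ and $\chi=1$ on $\supp\beta_H$. For $\psi\in\ell^2(H)$, the map
\begin{equation}
\label{eq:extension}
z\mapsto\sum_{\gamma\in\Lambda_H}\chi(\gamma^{-1}z)\,\pi(\gamma)\psi
=\psi+\sum_{\gamma\in\Lambda_H}\chi(\gamma^{-1}z)\,(\pi(\gamma)-1)\psi
\end{equation}
lies in $\WC_H$ and has mean $\psi$. So there is a unique map $F_\psi\in\WC_H$ of least energy with $\mean(F_\psi)=\psi$. It depends linearly and boundedly on $\psi$. We define a bounded positive operator $Q_H$ on $\ell^2(H)$ by
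\[
\langle Q_H\psi,\psi\rangle=\EC(F_\psi)=\min\{\EC(F):F\in\WC_H,\ \mean(F)=\psi\}.
\]
It is equivariant, since the whole construction commutes with right translations.

\begin{lemma}
\label{lem:comparable}
For every finite generating set $S$ of $H$, the forms $\langle Q_H\psi,\psi\rangle$ and $\sum_{s\in S}\|\pi(s)\psi-\psi\|^2$ are comparable up to a multiplicative constant.
\end{lemma}

\begin{proof}
The upper bound for $Q_H$ follows from \eqref{eq:extension}. For the lower bound, note that $\pi(\gamma)\psi-\psi=\int(F_\psi\circ\gamma-\psi)\,d\beta_H$, and use \eqref{eq:poincare}.
\end{proof}

Bounded factors are too crude for our purpose, since they would accumulate under renormalization. We need to know that the bottom of the spectrum is almost independent of $H$. Put $q_H=Q_H/i$ and $\NC=\NC_{Q_G}$.

\begin{lemma}
\label{lem:index}
We have $\NC_{q_H}(\lambda)\leq i\,\NC(\lambda)$ for all $\lambda\geq0$, and $i\,\NC(\lambda)\leq\NC_{q_H}(\lambda+C\lambda^2)$ for all small $\lambda>0$.
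\end{lemma}

\begin{proof}
A map $F\in\WC_G$ has the form $F(z)(g)=u(\gamma^{-1}z)$, where $\gamma\in\Gamma$ represents $g$ and $u(z)=F(z)(1)$. The same description holds for $\WC_H$. So restricting the values of $F$ to $H$ gives a bijection $\WC_G\to\WC_H$, and it preserves the energy. If $F$ has mean $\psi$, then its restriction has mean $i^{-1/2}J\psi$, where
\[
J\psi=i^{-1/2}\sum_{k=1}^i(\pi(\gamma_k)\psi)|_H .
\]
It follows that
\begin{equation}
\label{eq:qH}
\langle q_H\varphi,\varphi\rangle=\min\{\langle Q_G\psi,\psi\rangle:J\psi=\varphi\}.
\end{equation}
The map $\psi\mapsto((\pi(\gamma_k)\psi)|_H)_k$ is an isometry from $\ell^2(G)$ onto $\ell^2(H)^i$. So $\|\psi\|^2-\|J\psi\|^2$ is the squared distance of this tuple from the diagonal, and by Lemma~\ref{lem:comparable}
\begin{equation}
\label{eq:J}
0\leq\|\psi\|^2-\|J\psi\|^2\leq\sum_k\|\pi(\gamma_k)\psi-\psi\|^2\leq C\langle Q_G\psi,\psi\rangle .
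\end{equation}

The minimizer $\psi$ in \eqref{eq:qH} is a bounded linear $H$-equivariant function of $\varphi$, and $\|\psi\|\geq\|\varphi\|$. So it embeds the range of $\one_{[0,\lambda]}(q_H)$ as an $H$-module on which $\langle Q_G\psi,\psi\rangle\leq\lambda\|\psi\|^2$. This gives the first inequality by \ref{D1}--\ref{D3}.

Conversely, on the range of $\one_{[0,\lambda]}(Q_G)$ we have $\|J\psi\|^2\geq(1-C\lambda)\|\psi\|^2$ by \eqref{eq:J}. By \eqref{eq:qH}, the map $J$ embeds this range as an $H$-module on which $\langle q_H\varphi,\varphi\rangle\leq\lambda(1-C\lambda)^{-1}\|\varphi\|^2$. This gives the second inequality.
\end{proof}

For the rest of this section we write $Q=Q_H$ and $F_\psi(z)=A(z)\psi$. Thus $A(z)$ is a linear operator on $\ell^2(H)$ with $A(\gamma z)=\pi(\gamma)A(z)$. Since $F_\psi$ is $\EC$-orthogonal to all maps of mean zero, $\EC(F_\psi,F)=\langle Q\psi,\mean(F)\rangle$ for all $F\in\WC_H$. Testing with $F=\sum_\gamma\pi(\gamma)\,\phi\circ\gamma^{-1}$, where $\phi\colon\D\to\ell^2(H)$ is smooth with compact support, we obtain
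\begin{equation}
\label{eq:poisson}
-\Delta F_\psi=\sum_{\gamma\in\Lambda_H}b_\gamma\,\pi(\gamma)Q\psi ,
\end{equation}
where $b_\gamma$ is the density of $\gamma_*\beta_H$. The sum is locally finite. In particular, $A$ is smooth.

We say that an operator is of \emph{second order} if it has the form $Q^{1/2}BQ^{1/2}$ with $B$ bounded. The next lemma is where the finiteness of the abelianization enters.

\begin{lemma}
\label{lem:second}
For each $\gamma\in\Lambda_H$ the operator $\pi(\gamma)-1$ is of second order. So are $A(z)-1$ and the first derivatives of $A$ at $z$, with bounds for $B$ that are locally uniform in $z$.
\end{lemma}

\begin{proof}
Write $|\psi|=\|Q^{1/2}\psi\|$. An operator $R$ is of second order, with $\|B\|\leq C$, if and only if $|\langle R\psi,\xi\rangle|\leq C|\psi||\xi|$ for all $\psi,\xi$. By Lemma~\ref{lem:comparable} we have $\|(\pi(h)-1)\psi\|\leq C_h|\psi|$ for each $h\in H$.

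Let $\mathfrak a$ be the augmentation ideal of the real group ring of $H$. The map $h\mapsto h-1$ is a homomorphism from $H$ to the vector space $\mathfrak a/\mathfrak a^2$. It is trivial by Proposition~\ref{prop:FAb}. So $h-1$ is a linear combination of products $(h_1-1)(h_2-1)$. Since
\[
\big|\big\langle(\pi(h_2)-1)\psi,(\pi(h_1)^{-1}-1)\xi\big\rangle\big|\leq C|\psi||\xi|,
\]
the first assertion follows.

In the remaining estimates, norms of functions are taken over arbitrary compact subsets of $\D$, and constants may depend on these. By \eqref{eq:poincare}, \eqref{eq:poisson}, and interior elliptic estimates,
\[
\|F_\psi-\psi\|_{C^2}\leq C|\psi| .
\]
Put $u=\langle F_\psi,\xi\rangle$ and $\epsilon=|\psi||\xi|$. We have to show that $\|u-\langle\psi,\xi\rangle\|_{C^1}\leq C\epsilon$. For fixed $\gamma$, the function
\[
u\circ\gamma-u=\langle(\pi(\gamma)-1)\psi,\xi\rangle+\langle F_\psi-\psi,(\pi(\gamma)^{-1}-1)\xi\rangle
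\]
has $C^2$-norm at most $C\epsilon$. Moreover, $|\Delta u|\leq C\epsilon$ by \eqref{eq:poisson}, because
\[
|\langle\pi(\gamma)Q\psi,\xi\rangle|\leq|\langle Q\psi,\xi\rangle|+\|Q\psi\|\,\|(\pi(\gamma)^{-1}-1)\xi\|\leq C\epsilon .
\]
Consider the $\Lambda_H$-invariant function $\tilde u=\sum_\gamma(\chi u)\circ\gamma$. It satisfies $\|\tilde u-u\|_{C^2}\leq C\epsilon$, and so $|\Delta\tilde u|\leq C\epsilon$. It agrees with $u$ on $\supp\beta_H$, and so $\int\tilde u\,d\beta_H=\langle\psi,\xi\rangle$. Integration by parts on the compact quotient $\D/\Lambda_H$ and the Poincar\'e inequality give $\|\tilde u-\langle\psi,\xi\rangle\|_{L^2}\leq C\epsilon$. So the same bound holds for $u$. Since $|\Delta u|\leq C\epsilon$, interior estimates improve it to a bound in $C^1$.
\end{proof}

\section{Renormalization}
\label{sec:renorm}

By \eqref{eq:branch} we can fix a subgroup $N<G$ of finite index $i$ such that $H=N^X$ is contained in $G$. Let $j=[G:H]$, which is finite. For $\gamma\in\Lambda_H$ and $x\in X$ we have $\gamma|_x\in\Lambda_N$. Moreover,
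\[
\ell^2(H)=\bigotimes_{x\in X}\ell^2(N)\quad\text{and}\quad\pi(\gamma)=\bigotimes_{x\in X}\pi(\gamma|_x).
\]
By \eqref{eq:section}, each $\iota_x$ induces a holomorphic map $\D/\Lambda_H\to\D/\Lambda_N$. Comparing degrees in the equation $\Theta=f\circ\Theta\circ\iota_x$, we see that this map has degree
\begin{equation}
\label{eq:kappa}
\kappa=\frac j{d\,i}.
\end{equation}

Let $Q_x$ be the operator $Q_N$ acting on the tensor factor with index $x$, and put
\[
L=\sum_{x\in X}Q_x .
\]
The $Q_x$ commute, and $L$ describes $d$ independent motions. By Lemma~\ref{lem:comparable}, the forms of $L$ and $Q_H$ are comparable. The following proposition sharpens one half of this comparison at the bottom of the spectrum. It is the key estimate of the paper.

\begin{prop}
\label{prop:key}
There is $C>0$ with the following property. If $0<\lambda\leq1$ and $\psi$ lies in the range of $\one_{(\lambda,\infty)}(L)$, then
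\[
\langle Q_H\psi,\psi\rangle\geq\kappa(\lambda-C\lambda^2)\|\psi\|^2 .
\]
\end{prop}

\begin{proof}
Let $\|\psi\|=1$, and let $F\in\WC_H$ have mean $\psi$. We have to bound $\EC(F)$ from below, so we may assume that $\EC(F)\leq\kappa\lambda$. Then $\|L^{1/2}\psi\|\leq C\lambda^{1/2}$. Put $\eta=\lambda L^{-1}\psi$, so that
\begin{equation}
\label{eq:eta}
\|L^{1/2}\eta\|\leq\lambda^{1/2},\qquad\|L\eta\|=\lambda,\qquad\|L^{3/2}\eta\|\leq C\lambda^{3/2}.
\end{equation}

\smallskip
\emph{Step 1. A comparison map.} Let $A$ and $b_\gamma$ be the objects from Section~\ref{sec:form} for the subgroup $N$. Write $A_x(z)$ for $A(\iota_x(z))$ acting on the factor $x$, and $\pi_x(\gamma)$ for $\pi(\gamma)$ acting on this factor. Define
\[
\Phi(z)=\Big(\prod_{x\in X}A_x(z)\Big)\eta .
\]
Then $\Phi\in\WC_H$ by \eqref{eq:section}. Since $\iota_x$ is holomorphic, $\Delta A_x=|\iota_x'|^2\,(\Delta A)\circ\iota_x$. Put $b_{x,\gamma}=|\iota_x'|^2\,b_\gamma\circ\iota_x$ and $b_x=\sum_{\gamma\in\Lambda_N}b_{x,\gamma}$. The function $b_x$ is the density of the pullback of a probability measure on $\D/\Lambda_N$ by a map of degree $\kappa$. So, for a fundamental domain $\Omega$ of $\Lambda_H$,
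\begin{equation}
\label{eq:mass}
\int_\Omega b_x=\kappa .
\end{equation}
By \eqref{eq:poisson} and the product rule,
\begin{equation}
\label{eq:DeltaPhi}
-\Delta\Phi=\sum_xb_x\,Q_x\eta+R_1\eta+R_2\eta,
\end{equation}
where
\begin{align*}
R_1&=\sum_x\sum_{\gamma\in\Lambda_N}b_{x,\gamma}\Big(\pi_x(\gamma)\prod_{x'\neq x}A_{x'}-1\Big)Q_x,\\
R_2&=-\sum_{x\neq x'}(\nabla A_x\cdot\nabla A_{x'})\prod_{x''\neq x,x'}A_{x''}.
\end{align*}

\smallskip
\emph{Step 2. Pointwise estimates.} We let $z$ range over the compact set $\overline\Omega\cup\supp\beta_H$, so only finitely many $\gamma$ occur in $R_1$. The letter $B$ denotes uniformly bounded operators.

By Lemma~\ref{lem:second}, the operators $A_x-1$, $\pi_x(\gamma)-1$, and the components of $\nabla A_x$ have the form $Q_x^{1/2}BQ_x^{1/2}$, with $B$ acting on the factor $x$. Operators on different factors commute, and $Q_x\leq L$. Expanding the products, we see that $\prod_xA_x-1$ and the operators in large parentheses in $R_1$ have the form $L^{1/2}BL^{1/2}$. Also, each term of $R_2$ has the form $(Q_xQ_{x'})^{1/2}B(Q_xQ_{x'})^{1/2}$. Since $Q_xQ_{x'}\leq L^2$ and $LQ_x^2\leq L^3$, we obtain from \eqref{eq:eta} that, for all $\xi\in\ell^2(H)$,
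\begin{align}
|\langle\xi,\Phi-\eta\rangle|&\leq C\lambda^{1/2}\,\|L^{1/2}\xi\|,\label{eq:e0}\\
|\langle\xi,R_1\eta\rangle|&\leq C\lambda^{3/2}\,\|L^{1/2}\xi\|,\label{eq:e1}\\
|\langle\xi,R_2\eta\rangle|&\leq C\lambda\sum_{x\neq x'}\|(Q_xQ_{x'})^{1/2}\xi\|\leq C\lambda\,\|L^{1/2}\xi\|.\label{eq:e2}
\end{align}
Finally, $Q_x^{1/2}A_x=(1+Q_xB)Q_x^{1/2}$. Hence
\begin{equation}
\label{eq:e3}
\|L^{1/2}\Phi\|\leq C\lambda^{1/2}\quad\text{and}\quad\|(Q_xQ_{x'})^{1/2}\Phi\|\leq C\lambda\quad\text{for }x\neq x'.
\end{equation}

\smallskip
\emph{Step 3. Energies.} Let $F'\in\WC_H$ have mean $\psi'$. Integrating by parts and using \eqref{eq:mass} and \eqref{eq:DeltaPhi}, we get
\[
\EC(F',\Phi)=\kappa\langle\psi',L\eta\rangle+\sum_x\int_\Omega b_x\langle F'-\psi',Q_x\eta\rangle+\int_\Omega\langle F',(R_1+R_2)\eta\rangle .
\]
We have $\|L^{1/2}\psi'\|^2\leq C\EC(F')$, and so $\int_\Omega\|L^{1/2}F'\|^2\leq C\EC(F')$ by \eqref{eq:poincare}. Now \eqref{eq:poincare}, \eqref{eq:e1}, and \eqref{eq:e2} give
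\begin{equation}
\label{eq:cross}
\big|\EC(F',\Phi)-\kappa\langle\mean(F'),L\eta\rangle\big|\leq C\lambda\,\EC(F')^{1/2}.
\end{equation}
For $\Phi$ itself we can do better. We have
\[
\EC(\Phi)=\kappa\langle\eta,L\eta\rangle+\sum_x\int_\Omega b_x\langle\Phi-\eta,Q_x\eta\rangle+\int_\Omega\langle\Phi,(R_1+R_2)\eta\rangle .
\]
The middle term is $O(\lambda^2)$ by \eqref{eq:e0} with $\xi=Q_x\eta$ and \eqref{eq:eta}. The last term is $O(\lambda^2)$ by \eqref{eq:e1}, the first inequality in \eqref{eq:e2}, and \eqref{eq:e3}. Applying \eqref{eq:e0} also with $\xi=L\eta$, we obtain
\begin{equation}
\label{eq:diag}
\EC(\Phi)=\kappa\langle\eta,L\eta\rangle+O(\lambda^2),\qquad
\langle\mean(\Phi),L\eta\rangle=\langle\eta,L\eta\rangle+O(\lambda^2).
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} Put $F'=F-\Phi$. By \eqref{eq:cross} and \eqref{eq:diag},
\begin{align*}
\EC(F)&=\EC(\Phi)+2\EC(F',\Phi)+\EC(F')\\
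&\geq2\kappa\langle\psi,L\eta\rangle-\kappa\langle\eta,L\eta\rangle-C\lambda^2-C\lambda\,\EC(F')^{1/2}+\EC(F').
\end{align*}
The sum of the last two terms is at least $-C\lambda^2$. Since $\langle\psi,L\eta\rangle=\lambda$ and $\langle\eta,L\eta\rangle\leq\lambda$, the statement follows.
\end{proof}

We now rewrite this as an inequality for the function
\[
\theta(t)=\tau(e^{-tQ_G}),\qquad t>0 .
\]

\begin{cor}
\label{cor:recursion}
There are $C_0,C_1\geq1$ and $\epsilon_0>0$ such that for all $t>0$ and $0<\epsilon\leq\epsilon_0$
\[
\theta(t)\leq C_0\,\theta\Big(\frac t{d(1+C_1\epsilon)}\Big)^d+e^{-\epsilon t}.
\]
\end{cor}

\begin{proof}
Let $C$ be as in Proposition~\ref{prop:key}, let $\lambda>0$ be small, and put $\mu=\kappa(\lambda-2C\lambda^2)$. By the proposition, the projection $\one_{[0,\lambda]}(L)$ is injective on the range of $\one_{[0,\mu]}(Q_H)$. So $\NC_{Q_H}(\mu)\leq\NC_L(\lambda)$ by \ref{D1}.

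Put $Y=L/(di)$. This is the average of $d$ copies of $q_N$, acting on the $d$ factors. Since $q_H=Q_H/j$ and $j=\kappa di$ by \eqref{eq:kappa}, the last inequality takes the form $\NC_{q_H}(\lambda-C\lambda^2)\leq\NC_Y(\lambda)$ for small $\lambda$, with a new constant $C$. Together with Lemma~\ref{lem:index} for $H$, this gives $C_1$ and $\epsilon_0$ such that
\[
\NC(\lambda)\leq\NC_Y(\lambda+C_1\lambda^2)\quad\text{for }0<\lambda\leq\epsilon_0 .
\]
As $\NC\leq1$, it follows that
\[
\theta(t)\leq\int_0^\epsilon te^{-t\lambda}\NC_Y\big((1+C_1\epsilon)\lambda\big)\,d\lambda+e^{-\epsilon t}\leq\tau\big(e^{-tY/(1+C_1\epsilon)}\big)+e^{-\epsilon t}.
\]
The trace is multiplicative on tensor products. So Lemma~\ref{lem:index} for $N$ gives
\[
\tau(e^{-tY})=\tau(e^{-tq_N/d})^d\leq i^d\,\theta(t/d)^d
\]
for all $t>0$. We may take $C_0=i^d$.
\end{proof}

\section{Nearly exponential growth of $\img(f)$}
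\label{sec:growth}

It remains to solve the recursion and to translate the result into geometry. The translation is standard; see \cite{BPS} for the relation between spectral distribution and isoperimetry, and \cite{Brooks} for the test function that relates the spectrum to growth.

\begin{prop}
\label{prop:theta}
There is $a>0$ such that $\theta(t)\leq\exp(-at/\log t)$ for all large $t$.
\end{prop}

\begin{proof}
Since $G$ is infinite, Lemma~\ref{lem:comparable} shows that $Q_G$ has trivial kernel. So $\theta(t)\to0$ as $t\to\infty$. Put $C_2=(2C_0)^{1/(d-1)}$, $\tilde\theta=C_2\theta$, and $b=(\log d)/C_1$. For large $t$, Corollary~\ref{cor:recursion} with $\epsilon=b/\log t$ gives
\[
\tilde\theta(t)\leq\tfrac12\,\tilde\theta(t')^d+C_2\exp\Big(-\frac{bt}{\log t}\Big),
\quad\text{where}\quad t'=\frac t{d\,(1+\log d/\log t)} .
\]
For large $t$ we also have $t/(2d)\leq t'\leq t/2$ and
\[
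\frac{d\,t'}{\log t'}\geq\frac t{(1+\log d/\log t)(\log t-\log d)}\geq\frac t{\log t}.
\]
Choose $t_0\geq6d$ so that for $t\geq t_0$ these statements hold, $\tilde\theta(t/(2d))\leq1/2$, and $C_2\exp(-bt/\log t)\leq\frac12\exp(-bt/(2\log t))$. Then choose $a\in(0,b/2]$ so small that
\[
\tilde\theta(t)\leq\exp(-at/\log t)
\]
holds on $[t_0/(2d),t_0]$. If $t>t_0$ and this inequality holds at $t'$, then it holds at $t$ by the two displays above. By induction over the intervals $[2^kt_0,2^{k+1}t_0]$ it holds for all $t\geq t_0$.
\end{proof}

\begin{cor}
\label{cor:profile}
Let $S$ be a finite symmetric generating set of $G$. There is $c>0$ such that every finitely supported function $\psi\colon G\to\R$ satisfies
\[
\sum_{s\in S}\|\pi(s)\psi-\psi\|^2\geq\frac{c\,\|\psi\|^2}{\log\log(16+\#\supp\psi)} .
\]
\end{cor}

\begin{proof}
We have $\NC(\lambda)\leq e^{\lambda t}\theta(t)$. For small $\lambda$ choose $t=\exp(a/(2\lambda))$, so that $at/\log t=2\lambda t$. Then Proposition~\ref{prop:theta} gives
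\[
\NC(\lambda)\leq e^{-\lambda t}\leq\exp\big(-\exp(a/(3\lambda))\big).
\]
Now let $\|\psi\|=1$, $\lambda=2\langle Q_G\psi,\psi\rangle$, and $\Pi=\one_{[0,\lambda]}(Q_G)$. Then $\|\Pi\psi\|^2\geq1/2$. Since $\Pi$ is equivariant, $\|\Pi\delta_g\|^2=\NC(\lambda)$ for all $g\in G$. Hence
\[
\tfrac12\leq\Big(\sum_g|\psi(g)|\Big)^2\NC(\lambda)\leq\#\supp\psi\cdot\NC(\lambda).
\]
So either $\lambda$ exceeds a fixed positive constant, or $2\,\#\supp\psi\geq\exp(\exp(a/(3\lambda)))$. In both cases the statement follows from Lemma~\ref{lem:comparable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folner}]
Suppose that $\#(SY\setminus Y)\leq\#Y/r$. Then the indicator function $\psi$ of $Y$ satisfies $\|\pi(s)\psi-\psi\|^2\leq2\|\psi\|^2/r$ for $s\in S$. By Corollary~\ref{cor:profile}, $\log\log(16+\#Y)\geq cr$. This is the first estimate.

The Markov operator $R$ of the lazy random walk satisfies $0\leq R\leq1$, and $1-R\geq cQ_G$ by Lemma~\ref{lem:comparable}. So \ref{D3} gives
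\[
p_{G,S}(n)=\tau(R^n)\leq\tau(e^{-n(1-R)})\leq\theta(cn).
\]
The second estimate now follows from Proposition~\ref{prop:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Write $|g|$ for the word length. Let $n\geq2$, $V=\growth_{G,S}(n)$, and $h=\log(4V)/n$. For $|g|\leq n$ put
\[
\varphi(g)=e^{-h|g|}\quad\text{and}\quad\psi(g)=e^{-h|g|}-e^{-hn},
\]
and let both functions vanish elsewhere. Then $\|\varphi\|\geq1$ and $\|\varphi-\psi\|=V^{1/2}e^{-hn}\leq1/4$. Hence $\|\psi\|\geq\frac34\|\varphi\|$. For $s\in S$ we have $|\psi(sg)-\psi(g)|\leq h\max\{\varphi(g),\varphi(sg)\}$, and so
\[
\|\pi(s)\psi-\psi\|^2\leq2h^2\|\varphi\|^2\leq4h^2\|\psi\|^2 .
\]
Since $V\leq(\#S+1)^n$, Corollary~\ref{cor:profile} gives $h^2\geq c/\log n$. This means that $\log(4V)\geq cn/\sqrt{\log n}$. As $V\geq2$, the theorem follows after decreasing $c$.
\end{proof}

\begin{remarks}
\mbox{}

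(1) The assumption that $f$ is not a Latt\`es map is needed for Step 1 of Proposition~\ref{prop:rigid}. The holomorphy of $f$ is essential in \eqref{eq:DeltaPhi} and \eqref{eq:mass}, which make the leading constant of the renormalization equal to $1$. Thurston equivalent maps have isomorphic iterated monodromy groups \cite{Nekra}. So the results hold for every unobstructed Thurston map with hyperbolic orbifold and without periodic critical points.

(2) If the Julia set is not the sphere, then $\Gamma$ is not cocompact and our argument does not apply. In particular, it says nothing about the hyperbolic Sierpi\'nski carpet maps whose growth is left open in \cite{HM}.

(3) We have not determined whether there is a non-Latt\`es map with Julia set $\CDach$ whose iterated monodromy group has intermediate growth. By Theorem~\ref{thm:growth}, the logarithm of its growth function would be within a factor $C\sqrt{\log n}$ of a linear function.
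\end{remarks}

\end{document}
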